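\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bool}{\mathbf{B}}
\newcommand{\alg}{\mathbf{A}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Depth}{\operatorname{Depth}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\pf}{\par\noindent\emph{Proof}.\newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

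\title{Depth of ultraproducts and a problem of Monk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be an ultrafilter on $\kappa$ and let $\lambda>\cf(\lambda)>\aleph_0$. We prove in ZFC that if an ultraproduct modulo $D$ can raise $\Depth^+$ at $\cf(\lambda)$, then one can raise it at $\lambda$. The converse holds when $|\alpha|^\kappa<\lambda$ for all $\alpha<\lambda$. For every countably incomplete $D$, this extends the inequalities of Garti and Shelah for $\Depth^+$ and $\Length^+$ from cofinalities at most $2^\kappa$ to a proper class of cofinalities. From large cardinals we then build a model of GCH in which our examples account for all cases with $\cf(\lambda)>\kappa$, and in which $\Depth$ commutes with every ultraproduct of infinite Boolean algebras. This answers Monk's Problem 12 in the negative.
\end{abstract}

\maketitle

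\section{Introduction}

Among the cardinal invariants studied by Monk in \cite{Monk} are two which measure the chains of a Boolean algebra. Throughout, \emph{increasing} means strictly increasing, and a \emph{chain} is a linearly ordered subset.

\begin{definition}
\label{depth}
Depth and Length. \newline
Let $\bool$ be a Boolean algebra.
\begin{enumerate}
\item[$(\aleph)$] $\Depth(\bool)$ is the supremum of the cardinalities of well-ordered chains in $\bool$, and $\Depth^+(\bool)$ is the least cardinal greater than all of them.
\item[$(\beth)$] $\Length(\bool)$ and $\Length^+(\bool)$ are defined likewise from arbitrary chains.
\end{enumerate}
\end{definition}

We ask when an ultraproduct contains a well-ordered chain whose length is not available in any factor.

\begin{definition}
\label{jump}
Jumps. \newline
An ultrafilter $D$ on $\kappa$ \emph{jumps at} a cardinal $\lambda$ if there are Boolean algebras $\bool_i$ $(i<\kappa)$ with $\Depth^+(\bool_i)\leq\lambda$ for all $i$ and $\Depth^+(\prod_{i<\kappa}\bool_i/D)>\lambda$.
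\end{definition}

Problem 12 of \cite{Monk} asks whether ZFC provides an example of
\[
\Big|\prod_{i<\kappa}\Depth(\bool_i)/D\Big|<\Depth\Big(\prod_{i<\kappa}\bool_i/D\Big).\tag{$\dagger$}
\]
Shelah obtained examples from the square principle \cite[Claim 5.1]{Sh652}. In ZFC, he used pcf theory to produce jumps at certain regular cardinals \cite{Sh853}, but these do not give $(\dagger)$. Garti and Shelah \cite{GS974}, who record the problem as open, proved the $\Depth^+$ version of $(\dagger)$ in ZFC. By their main theorem, $D$ jumps at a singular $\lambda$ provided that $\partial=\cf(\lambda)$ lies in $[\kappa^+,2^\kappa]$ and $\kappa^\kappa/D$ contains an increasing $\partial$-sequence. They have the same result for $\Length^+$.

In the other direction, Shelah \cite{Sh853} showed that $D$ does not jump at a regular $\lambda$ if there is a strongly compact cardinal in $(\kappa,\lambda]$ and $|\alpha|^\kappa<\lambda$ for all $\alpha<\lambda$. Golshani and Shelah \cite[\S4]{GoSh} obtained results of this kind in forcing extensions. From a class of supercompact cardinals they also built a model in which, for every $\kappa$, the related spectrum of cuts of an ultrafilter on $\kappa$ is bounded by $2^{2^\kappa}$. These results concern cardinals which are large in comparison with the index set. A negative answer to Monk's problem has to cover all index sets and all values of $\Depth$ in a single model, including ultraproducts of size at most $\kappa$.

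We prove two theorems. Theorem \ref{singular}, in ZFC, reduces jumps at a singular cardinal to jumps at its cofinality. It contains the main theorem of \cite{GS974} and its $\Length^+$ version, and it removes the bound $2^\kappa$ on the cofinality. Theorem \ref{mt} starts from an inaccessible limit of supercompact cardinals. It gives a model in which the explicit sufficient condition of Theorem \ref{singular} is also necessary whenever $\cf(\lambda)>\kappa$, and in which the two sides of $(\dagger)$ are always equal. So $\Depth^+$ cannot be replaced by $\Depth$ in any ZFC example, unless the large cardinal hypothesis is inconsistent.

Several of our tools have earlier sources. The use of free products and weak products to control chains of singular length goes back to McKenzie and Monk \cite{MM}, and chains in tree algebras were studied by Brenner and Monk \cite{BM}. Our coherent matrices are a form of $D$-ascent paths, for which see \cite{RYY}. Adding a generic tree and then restoring a large cardinal by adding branches is Kunen's method \cite{Kunen}. Collapsing a whole sequence of supercompact cardinals, and recovering a branch from mutually generic ones, follow Lambie-Hanson's work on narrow systems \cite{LH}. The idea of deriving the regularity of all uniform ultrafilters on $\theta$ from one object of size $\theta^+$ is due to Prikry \cite{Prikry}. The new ingredient here is a forcing which produces such an object and preserves enough compactness.

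We now fix notation. Unless said otherwise, $D$ is an arbitrary ultrafilter on an infinite cardinal $\kappa$, and ``for most $i$'' means for a set of $i$ in $D$. The image of $D$ under a function $\pi$ is $\pi_*D$. In forcing, $q\leq p$ means that $q$ is stronger. The terms $\theta$-closed and $\theta$-directed closed refer to families of size less than $\theta$.

\begin{definition}
\label{regular}
Regular and decomposable ultrafilters.
\begin{enumerate}
\item[$(\aleph)$] $D$ is \emph{$\sigma$-regular} if there are $Y_\alpha\in D$ $(\alpha<\sigma)$ such that $w_i=\{\alpha:i\in Y_\alpha\}$ is finite for each $i<\kappa$. It is \emph{regular} if it is $\kappa$-regular.
\item[$(\beth)$] For a regular cardinal $\sigma$, $D$ is \emph{$\sigma$-decomposable} if some $h:\kappa\to\sigma$ is unbounded on every member of $D$.
\end{enumerate}
\end{definition}

Both properties pass from $\pi_*D$ to $D$. For regular $\sigma$ the first implies the second, by taking $h(i)=\sup w_i$. A uniform ultrafilter on $\kappa$ is $\cf(\kappa)$-decomposable, and a countably incomplete one is $\aleph_0$-decomposable. The next facts are standard.

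\begin{lemma}
\label{facts}
Ultraproducts of ordinals. \newline
Let $\sigma$ be an infinite cardinal and let $\langle\sigma_\xi:\xi<\cf(\sigma)\rangle$ be an increasing sequence of ordinals cofinal in $\sigma$.
\begin{enumerate}
\item[$(a)$] If $D$ is $\sigma$-regular, each $\mu_i$ is infinite and $\mu=|\prod_i\mu_i/D|$, then $\mu^\sigma=\mu$.
\item[$(b)$] If $D$ is $\sigma$-regular, then $\omega^\kappa/D$ has an increasing $\sigma^+$-sequence.
\item[$(c)$] If $\sigma$ is singular and $D$ is $\tau$-regular for all $\tau<\sigma$, then $D$ is $\sigma$-regular.
\item[$(d)$] Let $h$ witness that $D$ is $\cf(\sigma)$-decomposable, and let $\tau_\xi\leq\sigma$ be the least infinite regular cardinal above $\sigma_\xi$. Then $\prod_i\tau_{h(i)}/D$ has an increasing $\sigma^+$-sequence.
\end{enumerate}
\end{lemma}

\pf
For $(a)$, a sequence $\langle f_\alpha/D:\alpha<\sigma\rangle$ can be recovered from the class of the function $i\mapsto\langle f_\alpha(i):\alpha\in w_i\rangle$. For $(b)$ and $(d)$, it suffices to find a strict upper bound for any functions $f_\alpha$ $(\alpha<\sigma)$. Take $\sup\{f_\alpha(i)+1:\alpha\in w_i\}$ in $(b)$, and $\sup\{f_\alpha(i)+1:\alpha<\sigma_{h(i)}\}$ in $(d)$. For $(c)$, choose point-finite families $\langle Y_\xi:\xi<\cf(\sigma)\rangle$ and $\langle Z^\xi_\alpha:\alpha<\sigma_\xi\rangle$ in $D$, and use the sets $Y_\xi\cap Z^\xi_\alpha$.
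\qedref{facts}

We also quote the following theorem of Garti and Shelah \cite{GS911}.

\begin{theorem}
\label{onegap}
The one-cardinal bound. \newline
If $\sigma$ is infinite, $\sigma^\kappa=\sigma$ and $\Depth(\bool_i)\leq\sigma$ for all $i<\kappa$, then $\Depth(\prod_i\bool_i/D)\leq\sigma^+$.
\end{theorem}
\qedref{onegap}

\section{Jumps at singular cardinals}

This section is in ZFC. The first lemma turns chains of length $\cf(\lambda)$ into chains of length $\lambda$.

\begin{lemma}
\label{stretch}
The stretching lemma. \newline
Let $\lambda>\cf(\lambda)=\partial>\aleph_0$. To every Boolean algebra $\alg$ with $2\leq|\alg|\leq\partial$ one can assign an algebra $\alg^\#$ of size $\lambda$ so that:
\begin{enumerate}
\item[$(a)$] If $\Depth^+(\alg)\leq\partial$ then $\Depth^+(\alg^\#)=\lambda$, and likewise for $\Length^+$.
\item[$(b)$] If $\prod_i\alg_i/D$ has an increasing $\partial$-sequence, then $\prod_i\alg_i^\#/D$ has an increasing $\lambda$-sequence.
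\end{enumerate}
\end{lemma}

\pf
Fix an increasing sequence of cardinals $\langle\sigma_\varepsilon:\varepsilon<\partial\rangle$ with limit $\lambda$ and $\sigma_0\geq\partial$. Let $\mathbf C_\varepsilon$ be a Boolean algebra generated by an increasing sequence $\langle x^\varepsilon_\alpha:\alpha<\sigma_\varepsilon\rangle$, and let $\oplus$ denote the free product. Define $\alg^\#$ as the subalgebra of $\prod_{\varepsilon<\partial}(\alg\oplus\mathbf C_\varepsilon)$ consisting of those $b$ for which there is $b(\infty)\in\alg$ with $b(\varepsilon)=b(\infty)$ for all but finitely many $\varepsilon$. We identify $\alg$ with the constant sequences. The algebra $\alg^\#$ has size $\lambda$, and it has an increasing $\sigma_\varepsilon$-sequence for every $\varepsilon$.

For $(a)$, let $Y\subseteq\alg^\#$ be a chain. Fix $a\in\alg$ and put $Y_a=\{b\in Y:b(\infty)=a\}$. As $b$ ranges over $Y_a$, the finite sets $\{\varepsilon:b(\varepsilon)\not\leq a\}$ form a chain under inclusion, and so do the finite sets $\{\varepsilon:b(\varepsilon)\not\geq a\}$. A chain of finite sets has a countable union. Hence all members of $Y_a$ take the value $a$ beyond one ordinal $\varepsilon_*<\partial$, and $|Y_a|\leq\sigma_{\varepsilon_*}<\lambda$. If $|Y|=\lambda$, it follows that $\{b(\infty):b\in Y\}$ is a chain of size $\partial$ in $\alg$. This chain is well ordered if $Y$ is.

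For $(b)$, let $\langle a_\varepsilon/D:\varepsilon<\partial\rangle$ be increasing. For $\alpha<\sigma_\varepsilon$ let $y_{\varepsilon,\alpha}(i)\in\alg_i^\#$ have the value
\[
a_\varepsilon(i)\vee\big(a_{\varepsilon+1}(i)\wedge x^\varepsilon_\alpha\big)
\]
at the coordinate $\varepsilon$, and the value $a_\varepsilon(i)$ elsewhere. Whenever $a_\varepsilon(i)<a_{\varepsilon+1}(i)$ and $\alpha<\beta<\sigma_\varepsilon$, we have
\[
a_\varepsilon(i)\leq y_{\varepsilon,\alpha}(i)<y_{\varepsilon,\beta}(i)<a_{\varepsilon+1}(i).
\]
So the elements $y_{\varepsilon,\alpha}/D$ increase along the lexicographic order of the pairs $(\varepsilon,\alpha)$, which has type $\lambda$.
\qedref{stretch}

For the converse, and for Monk's problem, we need a combinatorial description of jumps.

\begin{definition}
\label{systems}
Systems and matrices.
\begin{enumerate}
\item[$(\aleph)$] A \emph{$D$-system} on a cardinal $\lambda$ is a sequence $\langle<_i:i<\kappa\rangle$ of strict partial orders on $\lambda$, each contained in the usual order, such that $\alpha<\beta$ implies $\alpha<_i\beta$ for most $i$. It is \emph{short} if no $<_i$ has a chain of size $\lambda$.
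\item[$(\beth)$] For an ordinal $\lambda$, a \emph{$D$-coherent matrix} of height $\lambda$ consists of sets $A^\alpha_i\subseteq\alpha$ $(\alpha<\lambda,\ i<\kappa)$ such that $\alpha<\beta$ implies $A^\beta_i\cap\alpha=A^\alpha_i$ for most $i$.
\item[$(\gimel)$] A \emph{thread} of such a matrix is a sequence $\langle A_i:i<\kappa\rangle$ of subsets of $\lambda$ such that, for each $\alpha<\lambda$, $A_i\cap\alpha=A^\alpha_i$ for most $i$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{dich}
The dichotomy lemma. \newline
Assume that $\lambda$ is regular and uncountable and carries a short $D$-system. Then at least one of the following holds:
\begin{enumerate}
\item[$(a)$] For some $\alpha<\lambda$ the algebra $\mathcal P(\alpha)^\kappa/D$ has an increasing $\lambda$-sequence, and $|\alpha^\kappa/D|\geq\lambda$.
\item[$(b)$] There is a short $D$-system of tree orders on $\lambda$. Moreover, if $\kappa<\lambda$ then some $D$-coherent matrix of height $\lambda$ has no thread.
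\end{enumerate}
\end{lemma}

\pf
Let $\langle<_i:i<\kappa\rangle$ be the given system. For $\alpha\leq\beta<\lambda$ put
\[
a(\alpha,\beta)=\langle\{\zeta<\alpha:\zeta<_i\beta\}:i<\kappa\rangle/D\in\mathcal P(\alpha)^\kappa/D.
\]
By the transitivity of the orders $<_i$, this is a nondecreasing function of $\beta$. If for some $\alpha$ it is not eventually constant, then it has an increasing subsequence of length $\lambda$. Since $\mathcal P(\alpha)^\kappa/D$ embeds into $\mathcal P(\alpha^\kappa/D)$, we obtain $(a)$.

Otherwise, choose $g(\alpha)\geq\alpha$ so that $a(\alpha,\beta)$ is constant for $\beta\geq g(\alpha)$. We may take $g$ to be increasing. Put $A^\alpha_i=\{\zeta<\alpha:\zeta<_i g(\alpha)\}$. For $\alpha<\beta$ we have $a(\alpha,g(\beta))=a(\alpha,g(\alpha))$, so this matrix is $D$-coherent.

Fix $X\in[\lambda]^\lambda$ such that $g(\alpha)<\beta$ whenever $\alpha<\beta$ are in $X$. On $X$ define
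\[
\alpha\prec_i\beta\iff \alpha<\beta,\quad A^\beta_i\cap\alpha=A^\alpha_i\quad\text{and}\quad g(\alpha)\in A^\beta_i.
\]
If $\alpha<\beta\prec_i\gamma$, then $A^\beta_i=A^\gamma_i\cap\beta$ and $g(\alpha)<\beta$, so $\alpha\prec_i\beta$ is equivalent to $\alpha\prec_i\gamma$. Thus $\prec_i$ is a tree order. Given $\alpha<\beta$ in $X$, coherence and the inequalities $g(\alpha)<\beta\leq g(\beta)$ show that $\alpha\prec_i\beta$ for most $i$. Also, $\alpha\prec_i\beta$ implies $g(\alpha)<_ig(\beta)$, so $\prec_i$ has no chain of size $\lambda$. Identifying $X$ with $\lambda$ gives the required system.

Finally, assume that $\kappa<\lambda$ and that $\langle A_i:i<\kappa\rangle$ is a thread. For $\alpha\in X$ let $\alpha'$ be the next member of $X$, and choose $i=i_\alpha$ with $\alpha\prec_i\alpha'$ and $A_i\cap\alpha'=A^{\alpha'}_i$. Then $A_i\cap\alpha=A^\alpha_i$ and $g(\alpha)\in A_i$. Hence $\{\alpha\in X:i_\alpha=i\}$ is a $\prec_i$-chain for every $i$. One of these sets has size $\lambda$, a contradiction.
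\qedref{dich}

\begin{lemma}
\label{tree}
From systems to algebras. \newline
Let $\lambda$ be regular and uncountable. Then $D$ jumps at $\lambda$ if and only if $\lambda$ carries a short $D$-system.
\end{lemma}

\pf
Let an increasing sequence $\langle b_\alpha/D:\alpha<\lambda\rangle$ witness a jump. Declaring $\alpha<_i\beta$ when $\alpha<\beta$ and $b_\alpha(i)<b_\beta(i)$ gives a short system.

Conversely, apply Lemma \ref{dich}. In case $(a)$ the algebras $\bool_i=\mathcal P(\alpha)$ witness a jump. In case $(b)$ let $\langle\prec_i:i<\kappa\rangle$ be a short system of trees, and let $\bool_i\subseteq\mathcal P(\lambda)$ be generated by the cones $c_s(i)=\{t:s\preceq_it\}$ for $s<\lambda$. The complements of the elements $c_s/D$ form an increasing $\lambda$-sequence.

Assume towards a contradiction that $\langle b_\beta:\beta<\lambda\rangle$ is increasing in some $\bool_i$. Pick $t_\alpha\in b_{\alpha+1}\setminus b_\alpha$, so that $t_\alpha\in b_\beta$ exactly when $\alpha<\beta$. Write $b_\beta$ as a Boolean combination of the cones $c_s(i)$ with $s$ in a finite set $F_\beta$. Choose $S\in[\lambda]^\lambda$ such that $\langle F_\beta:\beta\in S\rangle$ is a $\Delta$-system with root $r$, and $\{s\in r:s\preceq_it_\alpha\}$ is the same for all $\alpha\in S$. Let $\alpha_0=\min S$, let $\mathcal U$ be a uniform ultrafilter on $S$, and put
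\[
Z_0=\{s:s\preceq_it_{\alpha_0}\},\qquad Z_1=\{s:\{\alpha\in S:s\preceq_it_\alpha\}\in\mathcal U\}.
\]
Both sets are chains, so they have size less than $\lambda$. Choose $\beta\in S$ above $\alpha_0$ with $F_\beta\setminus r$ disjoint from $Z_0\cup Z_1$. Since $F_\beta\setminus r$ is finite and misses $Z_1$, there is $\alpha_1\in S$ above $\beta$ such that no $s\in F_\beta\setminus r$ satisfies $s\preceq_i t_{\alpha_1}$. Now $t_{\alpha_0}$ and $t_{\alpha_1}$ belong to the same cones $c_s(i)$ with $s\in F_\beta$. This is impossible, as $t_{\alpha_0}\in b_\beta$ and $t_{\alpha_1}\notin b_\beta$.
\qedref{tree}

\begin{theorem}
\label{singular}
The singular cardinal theorem. \newline
Let $D$ be an ultrafilter on $\kappa$, and let $\lambda>\cf(\lambda)=\partial>\aleph_0$.
\begin{enumerate}
\item[$(\aleph)$] If $D$ jumps at $\partial$ then $D$ jumps at $\lambda$. The converse holds if $|\alpha|^\kappa<\lambda$ for every $\alpha<\lambda$.
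\item[$(\beth)$] Assume that $\gamma<\partial$ and $\gamma^\kappa/D$ has an increasing $\partial$-sequence. Then there is an algebra $\bool$, depending only on $\gamma$ and $\lambda$, with
\[
\Depth^+(\bool)=\Length^+(\bool)=\lambda<\Depth^+(\bool^\kappa/D).
\]
\item[$(\gimel)$] If $\partial=\nu^+$ and $D$ is $\cf(\nu)$-decomposable, then the assumption of $(\beth)$ holds with $\gamma=\nu$.
\end{enumerate}
When $\lambda^\kappa=\lambda$, the algebras which witness the jump at $\lambda$ in $(\aleph)$ and $(\beth)$ can be chosen so that
\[
\lambda=\Big|\prod_{i<\kappa}\Depth^+(\bool_i)/D\Big|<\Depth^+\Big(\prod_{i<\kappa}\bool_i/D\Big)=\lambda^+,
\]
and in $(\beth)$ this holds for $\Length^+$ as well.
\end{theorem}

\pf
Let algebras $\alg_i$ and an increasing sequence $\langle a_\varepsilon/D:\varepsilon<\partial\rangle$ witness a jump at $\partial$. We may assume that $\alg_i$ is generated by the elements $a_\varepsilon(i)$. By Lemma \ref{stretch}, the algebras $\alg_i^\#$ witness a jump at $\lambda$.

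For $(\beth)$ take $\bool=\alg^\#$, where $\alg$ is generated by an increasing $\gamma$-sequence. Here $|\alg|<\partial$, so $\Length^+(\alg)\leq\partial$ and Lemma \ref{stretch} applies. Part $(\gimel)$ follows from Lemma \ref{facts}$(d)$. All the algebras just constructed have size $\lambda$ and $\Depth^+$ equal to $\lambda$, which gives the final assertion.

It remains to prove the converse in $(\aleph)$. Let algebras $\bool_i$ and an increasing sequence $\langle b_\alpha/D:\alpha<\lambda\rangle$ witness a jump at $\lambda$. Choose an increasing sequence of infinite cardinals $\langle\sigma_\varepsilon:\varepsilon<\partial\rangle$ with limit $\lambda$, such that $\sigma_\varepsilon^\kappa=\sigma_\varepsilon$ and $\sigma_\varepsilon^{++}\leq\sigma_{\varepsilon+1}$. Write $d_\varepsilon=b_{\sigma_\varepsilon}$. For $\varepsilon<\zeta<\partial$, declare $\varepsilon<_i\zeta$ if the interval $[d_\varepsilon(i),d_\zeta(i)]$ of $\bool_i$ contains an increasing $\sigma_\varepsilon$-sequence. This implies $d_\varepsilon(i)<d_\zeta(i)$, so $<_i$ is transitive.

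Fix $\varepsilon<\zeta$. The interval $[d_\varepsilon/D,d_\zeta/D]$ is a Boolean algebra of $\Depth$ at least $\sigma_\varepsilon^{++}$, and it is the ultraproduct of the intervals $[d_\varepsilon(i),d_\zeta(i)]$. By Theorem \ref{onegap}, most of these have $\Depth$ greater than $\sigma_\varepsilon$. Thus we have a $D$-system on $\partial$. If some $<_i$ had a chain of size $\partial$, we could concatenate the sequences given by its consecutive members and obtain an increasing $\lambda$-sequence in $\bool_i$. So the system is short, and $D$ jumps at $\partial$ by Lemma \ref{tree}.
\qedref{singular}

The main theorem of \cite{GS974} and its $\Length^+$ version are the case $\gamma<\kappa^+\leq\partial$ of $(\beth)$. That case forces $\partial\leq2^\kappa$. Part $(\gimel)$ has no such limitation:

\begin{corollary}
\label{class}
Arbitrarily large cofinalities. \newline
Let $\cf(\nu)=\aleph_0$ and $\lambda>\cf(\lambda)=\nu^+$. There is a single algebra $\bool$ with $\Depth^+(\bool)=\Length^+(\bool)=\lambda$ such that
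\[
\Depth^+(\bool^\kappa/D)=\Length^+(\bool^\kappa/D)=\lambda^+
\]
whenever $\lambda^\kappa=\lambda$ and $D$ is a countably incomplete ultrafilter on $\kappa$.
\end{corollary}
\qedref{class}

\section{Generic trees and regular ultrafilters}

We describe one step of the forcing construction. Fix an infinite regular cardinal $\theta$ and an inaccessible cardinal $\delta>\theta$.

\begin{definition}
\label{ptree}
The tree forcing.
\begin{enumerate}
\item[$(\aleph)$] A condition in $\PP$ is a nonempty set $p\subseteq{}^{\leq\alpha}2$, where $\alpha=\hgt(p)<\delta$, which is closed under initial segments. We require that every node of length less than $\alpha$ have both immediate successors in $p$, and that every node extend to a \emph{top node}, that is, a node of $p$ of length $\alpha$. The order is end extension.
\item[$(\beth)$] A \emph{labelling} is a partial function $\ell$ from $\delta$ to ${}^{<\delta}2$ of size less than $\delta$. We write $\ell'\leq\ell$ if $\dom(\ell)\subseteq\dom(\ell')$ and $\ell(\beta)\subseteq\ell'(\beta)$ for all $\beta\in\dom(\ell)$.
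\item[$(\gimel)$] $\PP^*$ consists of the pairs $(p,\ell)$ where $p\in\PP$ and $\ell$ is a labelling whose range is the set of top nodes of $p$. The order is coordinatewise.
\end{enumerate}
\end{definition}

By extending nodes to the top and then using new labels, we see:
\begin{enumerate}
\item[$(*)_1$] If $p\in\PP$ and a labelling $\ell$ takes its values in $p$, then $(p,\ell')\in\PP^*$ for some $\ell'\leq\ell$.
\end{enumerate}
In particular $\PP^*$ projects onto $\PP$.

The poset $\PP^*$ is $\delta$-directed closed. Indeed, given a directed family of fewer than $\delta$ conditions $(p_s,\ell_s)$, let $\ell(\beta)=\bigcup_s\ell_s(\beta)$ for $\beta\in\bigcup_s\dom(\ell_s)$. All these nodes have length $\sup_s\hgt(p_s)$. Adding them to $\bigcup_sp_s$ gives a condition $p$, and we call $(p,\ell)$ the \emph{canonical lower bound}.

Hence $\PP$ adds no sequences of ordinals of length less than $\delta$, and $\delta$ remains inaccessible. Let $T\subseteq{}^{<\delta}2$ be the generic tree, and $T_\beta$ its $\beta$-th level. Every node of $T$ splits and has extensions on all higher levels, so $|\beta|\leq|T_\beta|<\delta$.

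\begin{lemma}
\label{avoid}
The avoidance lemma. \newline
In $V[T]$, let $X\in[\delta]^\delta$ and $e:X\to2$. There is $C\subseteq X$ of order type $\theta$ such that $\{\alpha\in C\cap\dom(t):t(\alpha)=e(\alpha)\}$ is finite for every $t\in T$.
\end{lemma}

\pf
Let $p_0$ force that $\dot e$ maps an unbounded subset of $\delta$ into $2$. We build a decreasing sequence $\langle(p_k,\ell_k):k\leq\theta\rangle$ in $\PP^*$, using canonical lower bounds at limit stages.

Given $(p_k,\ell_k)$, choose $p_{k+1}\leq p_k$, an ordinal $\alpha_k\in[\hgt(p_k),\hgt(p_{k+1}))$ and $e_k<2$ such that $p_{k+1}\Vdash\dot e(\alpha_k)=e_k$. For each $\beta\in\dom(\ell_k)$, extend $\ell_k(\beta)$ inside $p_{k+1}$ to length $\alpha_k$ and append the value $1-e_k$. Then use $(*)_1$ to obtain $\ell_{k+1}$.

We check by induction that for each top node $t$ of $p_k$ the set $\{m<k:t(\alpha_m)=e_m\}$ is finite. A successor step adds at most one element. At a limit $k$ we have $t=\ell_k(\beta)$, where $\beta\in\dom(\ell_{k'})$ for some $k'<k$. Then $t(\alpha_m)\neq e_m$ for all $m\in[k',k)$, and the induction hypothesis applies to $\ell_{k'}(\beta)$.

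The condition $p_\theta$ forces that every node of $T$ is comparable with a top node of $p_\theta$. So it forces that $C=\{\alpha_k:k<\theta\}$ is as required.
\qedref{avoid}

Next we add an ascent path of width $\theta$ through $T$.

\begin{definition}
\label{qpath}
The path forcing. \newline
In $V[T]$, a condition in $\QQ=\QQ(\theta,T)$ is a triple $q=(\gamma_q,x_q,f_q)$, where $\gamma_q<\theta$, $x_q\in[\delta]^{<\theta}$, and $f_q$ is a function on $\gamma_q\times x_q$ with $f_q(i,\beta)\in T_\beta$. We let $r\leq q$ if:
\begin{enumerate}
\item[$(\aleph)$] $\gamma_r\geq\gamma_q$, $x_r\supseteq x_q$ and $f_r\supseteq f_q$.
\item[$(\beth)$] For each $i\in[\gamma_q,\gamma_r)$, the nodes $f_r(i,\beta)$ with $\beta\in x_q$ have a common extension in $T$.
\end{enumerate}
For $Y\subseteq\delta$, the condition $q\rest Y$ is obtained by replacing $x_q$ with $x_q\cap Y$ and restricting $f_q$. Thus $q\leq q\rest Y$.
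\end{definition}

\begin{lemma}
\label{amalg}
The amalgamation lemma.
\begin{enumerate}
\item[$(a)$] The coordinatewise union of a directed family of fewer than $\theta$ conditions is a lower bound for that family.
\item[$(b)$] If $r\leq q\rest Y$ and $x_r\cap x_q\subseteq Y$, then there is $q'\leq q,r$ with $\gamma_{q'}=\gamma_r$ and $x_{q'}=x_r\cup x_q$.
\item[$(c)$] For any conditions $q_\alpha$ $(\alpha<\delta)$ there are $X\in[\delta]^\delta$, $Y$ and $q^*$ such that $\langle x_{q_\alpha}:\alpha\in X\rangle$ is a $\Delta$-system with root $Y$, and $q_\alpha\rest Y=q^*$ for $\alpha\in X$. Every $r\leq q^*$ is then compatible with $q_\alpha$ for all but fewer than $\theta$ many $\alpha\in X$. In particular, $\QQ$ is $\delta$-cc.
\item[$(d)$] $\QQ$ adds a function $F:\theta\times\delta\to T$ such that $\alpha<\beta$ implies $F(i,\alpha)\subseteq F(i,\beta)$ for all large $i<\theta$. Each $F(\cdot,\beta)$ maps $\theta$ onto $T_\beta$, so all cardinals between $\theta$ and $\delta$ are collapsed.
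\end{enumerate}
\end{lemma}

\pf
In $(a)$, directedness ensures that the union of the functions is defined on the whole rectangle. If $q$ is in the family and $i\geq\gamma_q$ is a row of the union, then $i<\gamma_r$ for some $r\leq q$ in the family. This gives clause $(\beth)$.

For $(b)$ we must define $f_{q'}(i,\beta)$ for $i\in[\gamma_q,\gamma_r)$ and $\beta\in x_q\setminus Y$. Since $r\leq q\rest Y$, some $t_i\in T$ extends $f_r(i,\alpha)$ for all $\alpha\in x_q\cap Y$. We may assume that $t_i$ has length above $\sup x_q$, and we put $f_{q'}(i,\beta)=t_i\rest\beta$.

The first sentence of $(c)$ holds by the $\Delta$-system lemma and counting, since $\delta$ is inaccessible and the levels of $T$ have size less than $\delta$. The set $x_r$ meets fewer than $\theta$ of the disjoint sets $x_{q_\alpha}\setminus Y$, and $(b)$ applies to all the other $\alpha$.

For $(d)$, let $F$ be the union of the functions in the generic filter. Any ordinal can be added to $x_q$, by filling its column arbitrarily. Also, for any $t\in T$ of length above $\sup x_q$, we can add the row $\langle t\rest\beta:\beta\in x_q\rangle$. The assertions follow by density.
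\qedref{amalg}

\begin{lemma}
\label{reg}
The regularity lemma. \newline
In $V[T]$, let $\mathbb S$ be a poset of size less than $\delta$. Then $\QQ\times\mathbb S$ forces that if $\theta$ is a regular cardinal, then every uniform ultrafilter on $\theta$ is regular.
\end{lemma}

\pf
Let $(q,s)$ force that $\theta$ is regular and that $\dot D$ is a uniform ultrafilter on $\theta$. For each $\alpha<\delta$ choose $(q_\alpha,s_\alpha)\leq(q,s)$ and $e(\alpha)<2$ such that
\[
(q_\alpha,s_\alpha)\Vdash\{i<\theta:\dot F(i,\alpha+1)(\alpha)=e(\alpha)\}\in\dot D.
\]
Take $X,Y,q^*$ as in Lemma \ref{amalg}$(c)$, and shrink $X$ so that $s_\alpha=s^*$ for all $\alpha\in X$. Since $x_q\subseteq Y$, we have $(q^*,s^*)\leq(q,s)$. Let $C\subseteq X$ be given by Lemma \ref{avoid}, and fix $\beta<\delta$ above $\sup C$.

Consider a generic filter containing $(q^*,s^*)$. Let $C'$ be the set of $\alpha\in C$ for which $(q_\alpha,s^*)$ is in the filter. By Lemma \ref{amalg}$(c)$ and density, $C'$ is cofinal in $C$, so it has size $\theta$. For $\alpha\in C'$ put
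\[
Y_\alpha=\{i<\theta:F(i,\beta)(\alpha)=e(\alpha)\}.
\]
As $D$ is uniform, Lemma \ref{amalg}$(d)$ gives $Y_\alpha\in D$. For each $i$ the node $F(i,\beta)$ belongs to $T$, so $i$ lies in only finitely many $Y_\alpha$ by the choice of $C$. Thus $(q^*,s^*)$ forces that $\dot D$ is regular.
\qedref{reg}

The last lemma of this section brings threads down from generic extensions.

\begin{lemma}
\label{descent}
The descent lemma. \newline
Let $D$ be an ultrafilter on $\kappa$, and let $\bar A$ be a $D$-coherent matrix of height $\lambda$, where $\cf(\lambda)>\kappa$. Assume that $\RR$ forces that $\bar A$ has a thread, and that $\RR\times\RR$ adds no $\kappa$-sequences of ordinals. Then $\bar A$ has a thread.
\end{lemma}

\pf
Let $R'\times R''$ be generic, and take threads $\langle A'_i:i<\kappa\rangle\in V[R']$ and $\langle A''_i:i<\kappa\rangle\in V[R'']$. In $V[R'\times R'']$, $D$ is still an ultrafilter and $\cf(\lambda)>\kappa$. So there is $\alpha<\lambda$ such that $A'_i\neq A''_i$ implies $A'_i\cap\alpha\neq A''_i\cap\alpha$, for all $i$. For most $i$ both intersections equal $A^\alpha_i$. Hence $Z=\{i:A'_i=A''_i\}\in D$.

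For $i\in Z$ the set $A'_i$ lies in both $V[R']$ and $V[R'']$, so it lies in $V$ by mutual genericity. Put $A_i=A'_i$ for $i\in Z$, and $A_i=\emptyset$ otherwise. This thread is a $\kappa$-sequence of members of $V$, so it belongs to $V$.
\qedref{descent}

\section{Monk's problem}

\begin{theorem}
\label{mt}
The main theorem. \newline
Assume the consistency of an inaccessible limit of supercompact cardinals. Then it is consistent that GCH holds and that, for every infinite $\kappa$ and every ultrafilter $D$ on $\kappa$:
\begin{enumerate}
\item[$(\aleph)$] For all infinite Boolean algebras $\bool_i$ $(i<\kappa)$,
\[
\Depth\Big(\prod_{i<\kappa}\bool_i/D\Big)=\Big|\prod_{i<\kappa}\Depth(\bool_i)/D\Big|.
\]
\item[$(\beth)$] For every infinite $\nu$, $D$ jumps at $\nu^+$ if and only if $D$ is $\cf(\nu)$-decomposable.
\item[$(\gimel)$] If $\cf(\lambda)>\kappa$, then $D$ jumps at $\lambda$ if and only if $\cf(\lambda)=\nu^+$ for some $\nu$ such that $D$ is $\cf(\nu)$-decomposable.
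\end{enumerate}
Consequently, under this assumption, ZFC does not prove that an example of $(\dagger)$ exists.
\end{theorem}

The proof combines two features of the model. Uniform ultrafilters on regular cardinals will be regular, and this lets us move a potential counterexample to a small index set. On a small index set every coherent matrix will have a thread, and then the dichotomy lemma rules the counterexample out. The first feature comes from the generic trees. For the second we add branches to the trees, which restores a supercompact embedding, and then apply the descent lemma.

\medskip

\pf
Claims \ref{cards} and \ref{threads} below provide a model of ZFC with the following properties, and we work in it.
\begin{enumerate}
\item[(I)] GCH holds, and every uncountable regular cardinal is a successor.
\item[(II)] Every uniform ultrafilter on a regular cardinal is regular.
\item[(III)] If $E$ is an ultrafilter on an infinite cardinal $\rho$ and $\lambda\geq\rho^{++}$ is regular, then every $E$-coherent matrix of height $\lambda$ has a thread.
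\end{enumerate}
If $h$ witnesses that $D$ is $\sigma$-decomposable, then $h_*D$ is uniform on $\sigma$. So by (II), $\sigma$-decomposability and $\sigma$-regularity are equivalent for regular $\sigma$. We first prove:
\begin{enumerate}
\item[$(*)_2$] If $\nu$ is infinite and $D$ is not $\cf(\nu)$-regular, then $|\nu^\kappa/D|=\nu$ and $D$ does not jump at $\nu^+$.
\end{enumerate}

Let $\pi$ be any function on $\kappa$ with at most $\nu^{++}$ values. Choose $I\in\pi_*D$ of least size $\rho$ within the range of $\pi$, and let $E$ be the restriction of $\pi_*D$ to $I$. Suppose that $\rho\geq\nu$. Then $\rho\in\{\nu,\nu^+,\nu^{++}\}$, so $\cf(\rho)\geq\cf(\nu)$. Since $E$ is uniform, $D$ is $\cf(\rho)$-decomposable and hence $\cf(\rho)$-regular, contrary to our assumption. Therefore $\rho<\nu$. Moreover, $E$ is not $\cf(\nu)$-decomposable, so every function from $I$ to $\nu$ is bounded on a member of $E$. By GCH,
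\[
|\nu^I/E|\leq\sum_{\alpha<\nu}|\alpha|^\rho\leq\nu.
\]

Given functions $f_\alpha:\kappa\to\nu$ $(\alpha<\nu^+)$, apply this to $\pi(i)=\langle f_\alpha(i):\alpha<\nu^+\rangle$. Each $f_\alpha$ factors through $\pi$, so two of them are equal modulo $D$. Thus $|\nu^\kappa/D|=\nu$.

Now assume that $D$ jumps at $\nu^+$. By Lemma \ref{tree} there is a short $D$-system on $\nu^+$. Let $\pi(i)$ be its $i$-th order; there are at most $2^{\nu^+}=\nu^{++}$ such orders. The members of $I$ then form a short $E$-system on $\nu^+$. The set $I$ is infinite, since a principal ultrafilter has no short system. Apply Lemma \ref{dich} to $E$. Its first alternative contradicts $|\nu^I/E|\leq\nu$. Its second contradicts (III), because $\rho^{++}\leq\nu^+$. This proves $(*)_2$.

One direction of $(\beth)$ is contained in $(*)_2$. For the other, let $D$ be $\cf(\nu)$-decomposable. By Lemma \ref{facts}$(d)$, $\nu^\kappa/D$ has an increasing $\nu^+$-sequence, so the algebras $\bool_i=\mathcal P(\nu)$ witness a jump. Part $(\gimel)$ follows from $(\beth)$, (I) and Theorem \ref{singular}$(\aleph)$, since a singular $\lambda>\kappa$ is a strong limit.

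We turn to $(\aleph)$. Put $\mu_i=\Depth(\bool_i)$, $\mu=|\prod_i\mu_i/D|$ and $\bool=\prod_i\bool_i/D$. An infinite Boolean algebra has an increasing $\omega$-sequence, so each $\mu_i$ is infinite. Since $\mu^{\cf(\mu)}>\mu$, Lemma \ref{facts}$(a)$ shows that $D$ is not $\cf(\mu)$-regular. By $(*)_2$ it does not jump at $\mu^+$. As $\mu_i\leq\mu$ for most $i$, we conclude that $\Depth(\bool)\leq\mu$.

The reverse inequality is known under GCH for regular ultrafilters, see \cite[Theorem 4.14]{Monk} and \cite{Peterson}. We give an argument which covers every $D$ in our model. It suffices to find an increasing $\sigma^+$-sequence in $\bool$ for each infinite cardinal $\sigma<\mu$. This is immediate if $\mu_i>\sigma$ for most $i$, and it follows from Lemma \ref{facts}$(b)$ if $D$ is $\sigma$-regular. Assume that neither case applies.

Then $|\sigma^\kappa/D|\geq\mu>\sigma$, so $D$ is $\cf(\sigma)$-regular by $(*)_2$. Hence $\sigma$ is singular. By Lemma \ref{facts}$(c)$, $D$ fails to be $\nu$-regular for all large regular $\nu<\sigma$. For such $\nu$, $(*)_2$ gives $|\nu^\kappa/D|=\nu<\mu$, and so $\mu_i>\nu$ for most $i$.

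Fix an increasing sequence of infinite cardinals $\langle\sigma_\xi:\xi<\cf(\sigma)\rangle$ with limit $\sigma$, and finite sets $w_i\subseteq\cf(\sigma)$ witnessing $\cf(\sigma)$-regularity. Put
\[
h(i)=\sup\{\xi\in w_i:\sigma_\xi<\mu_i\}.
\]
For each $\xi$ we have $h(i)\geq\xi$ for most $i$. Also $\sigma_{h(i)}<\mu_i$ for most $i$, and then $\bool_i$ has an increasing $\sigma_{h(i)}^+$-sequence. Lemma \ref{facts}$(d)$ now gives an increasing $\sigma^+$-sequence in $\bool$.
\qedref{mt}

It remains to construct the model. Let $\Omega$ be the least inaccessible limit of supercompact cardinals. Define $\theta_0=\aleph_0$, and let $\theta_{\xi+1}$ be the least supercompact cardinal above $\theta_\xi$. For limit $\xi<\Omega$ let $\nu_\xi=\sup_{\eta<\xi}\theta_\eta$ and $\theta_\xi=\nu_\xi^+$. Each $\nu_\xi$ is singular, by the minimality of $\Omega$.

We first iterate Laver's preparation \cite{Laver} for the cardinals $\theta_{\xi+1}$, with Easton support; see also \cite{Apter}. This keeps $\Omega$ inaccessible. We call the resulting model $V$, and compute the successors $\nu_\xi^+$ there. In $V$, each $\theta_{\xi+1}$ is supercompact and remains so after any $\theta_{\xi+1}$-directed closed forcing. By Solovay's theorem that GCH holds at singular strong limit cardinals above a strongly compact cardinal \cite{Solovay}, we also have $2^{\nu_\xi}=\theta_\xi$ for limit $\xi$.

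Let $\PP_\xi,\PP^*_\xi,T^\xi,\QQ_\xi$ be the objects of Section 3 for $\theta=\theta_\xi$ and $\delta=\theta_{\xi+1}$. Let $\MM_\xi$ consist of the pairs $(p,q)$, where $p\in\PP_\xi$ and $q$ is a triple as in Definition \ref{qpath} with $x_q\subseteq\hgt(p)$ and with all values of $f_q$ in $p$. We let $(p',q')\leq(p,q)$ if $p'\leq p$ and $q'\leq q$, the common extensions being taken in $p'$. Let $\MM^*_\xi$ consist of the triples $(p,\ell,q)$ with $(p,\ell)\in\PP^*_\xi$ and $(p,q)\in\MM_\xi$, with the induced order.

Since $\PP_\xi$ and $\PP_\xi^*$ add no sequences of length less than $\theta_{\xi+1}$, the poset $\MM_\xi$ is dense in $\PP_\xi*\dot\QQ_\xi$ and $\MM^*_\xi$ is dense in $\PP^*_\xi*\dot\QQ_\xi$. Canonical lower bounds and unions show that $\MM^*_\xi$ is $\theta_\xi$-directed closed.

For an interval $J\subseteq\Omega$, let $\MM_J$ and $\MM^*_J$ be the products of these posets over $J$, computed in $V$, with supports bounded in $\Omega$. Then $\MM^*_J$ is $\theta_{\min J}$-directed closed, and it projects onto $\MM_J$ by $(*)_1$. By induction, $|\MM_{<\xi}|\leq\theta_\xi$; at limit stages this uses $2^{\nu_\xi}=\theta_\xi$. Let $G$ be $\MM_{<\Omega}$-generic and put $W=V[G]$. Our model is $(V_\Omega)^W$.

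Call a generic extension of $V$ \emph{$\xi$-close} if it has no new sequences of ordinals of length less than $\theta_\xi$. For example, $V[G_{\geq\xi}]$ is $\xi$-close.

\begin{claim}
\label{cards}
Cardinals and ultrafilters in $W$.
\begin{enumerate}
\item[$(a)$] Let $U$ be $\xi$-close, and let $G_{<\xi}$ be generic over $U$. Then $\theta_\xi$ is regular in $U[G_{<\xi}]$, and every sequence of ordinals of length less than $\theta_\xi$ in $U[G_{<\xi}]$ belongs to $V[G_{<\xi}]$.
\item[$(b)$] In $W$, $\Omega$ is inaccessible and the infinite cardinals below it are the $\theta_\xi$ and the $\nu_\xi$. The model $(V_\Omega)^W$ satisfies {\rm(I)} and {\rm(II)}.
\end{enumerate}
\end{claim}

\pf
Let $U'$ be $(\eta+1)$-close and put $\delta=\theta_{\eta+1}$. In $U'$ the cardinal $\delta$ is inaccessible, and the definition of $\PP_\eta$ gives the same poset as in $V$. Forcing with $\MM_{\leq\eta}$ over $U'$ amounts to forcing with $\PP_\eta$ and then with $\QQ_\eta\times\MM_{<\eta}$. The first step adds no sequences of length less than $\delta$. The second is $\delta$-cc, by Lemma \ref{amalg}$(c)$ and $|\MM_{<\eta}|<\delta$. Therefore:
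\begin{enumerate}
\item[$(*)_3$] An ordinal of cofinality at least $\theta_{\eta+1}$ in $V$ has cofinality at least $\theta_{\eta+1}$ in $U'[G_{\leq\eta}]$.
\end{enumerate}

This gives the regularity in $(a)$ when $\xi=\eta+1$, and the case $\xi=0$ is trivial. Let $\xi$ be a limit and $\eta<\xi$. The poset $\MM^*_{(\eta,\xi)}$ is still $\theta_{\eta+1}$-closed in $U$, so $U'=U[G_{(\eta,\xi)}]$ is $(\eta+1)$-close. By $(*)_3$, the cofinality of $\theta_\xi$ in $U[G_{<\xi}]$ is at least $\theta_{\eta+1}$. As $\eta$ was arbitrary and $\nu_\xi$ is singular, this cofinality is greater than $\nu_\xi$. So it equals $\theta_\xi$.

Now let $\dot u\in U$ name a sequence of ordinals of length $\sigma<\theta_\xi$. Enumerate $\MM_{<\xi}$ in $V$ as $\langle s_\alpha:\alpha<\theta_\xi\rangle$, with repetitions if necessary. By the regularity just proved, there is $\alpha_*<\theta_\xi$ such that each $\dot u(i)$ is decided by some $s_\alpha\in G_{<\xi}$ with $\alpha<\alpha_*$. The set
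\[
\{(\alpha,i,\beta):\alpha<\alpha_*,\ i<\sigma,\ s_\alpha\Vdash\dot u(i)=\beta\}\in U
\]
has size less than $\theta_\xi$, so it belongs to $V$. The value of $\dot u$ can be computed from this set and $G_{<\xi}$. This proves $(a)$.

For $(b)$, apply $(a)$ to $U=V[G_{\geq\xi}]$ to see that each $\theta_\xi$ is regular in $W$. By $(*)_3$ applied to the models $V[G_{>\eta}]$, so is $\Omega$. Lemma \ref{amalg}$(d)$ gives $\theta_{\eta+1}=\theta_\eta^+$ in $W$. Hence the cardinals are as stated, and all uncountable limit cardinals below $\Omega$ are singular.

Fix $\eta$ and let $\delta=\theta_{\eta+1}$. The model $W$ is an extension of the $(\eta+1)$-close model $V[G_{>\eta}][T^\eta]$ by the $\delta$-cc poset $\QQ_\eta\times\MM_{<\eta}$, which has size $\delta$. So for a cardinal $\chi\geq\delta$, every function from $\theta_\eta$ to $\chi$ in $W$ has a name coded by a member of $({}^{<\delta}\chi)^V$. Taking $\chi=\delta$ gives $2^{\theta_\eta}=\theta_{\eta+1}$ in $W$. In particular $\Omega$ and all the $\nu_\xi$ are strong limits. Taking $\chi=\nu_\xi$ and $\eta<\xi$ with $\theta_\eta\geq\cf(\nu_\xi)$ gives $2^{\nu_\xi}=\nu_\xi^{\cf(\nu_\xi)}\leq\theta_\xi$ in $W$. Thus (I) holds.

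Finally, apply Lemma \ref{reg} with ground model $V[G_{>\eta}]$ and $\mathbb S=\MM_{<\eta}$. It shows that in $W$ every uniform ultrafilter on $\theta_\eta$ is regular, which is (II).
\qedref{cards}

\begin{claim}
\label{threads}
Threads in $W$. \newline
In $W$, let $D$ be an ultrafilter on an infinite cardinal $\kappa$, and let $\lambda$ be regular with $\kappa^{++}\leq\lambda<\Omega$. Then every $D$-coherent matrix $\bar A$ of height $\lambda$ has a thread.
\end{claim}

\pf
Let $\xi$ be such that $\theta=\theta_\xi$ is the successor of $\kappa$ in $W$. Write $\delta=\theta_{\xi+1}$, $T=T^\xi$ and $\QQ=\QQ_\xi$. Thus $\kappa<\theta<\delta\leq\lambda$.

\medskip
\emph{Step 1}: Adding branches to the trees.

In $V[G_{\geq\xi}]$, let $\LL$ consist of the sequences $\bar\ell=\langle\ell_\eta:\xi\leq\eta<\Omega\rangle$ \emph{which belong to $V$}, where $\ell_\eta$ is a labelling for $\theta_{\eta+1}$ with values in $T^\eta$, and $\ell_\eta=\emptyset$ for all large $\eta$. The order is coordinatewise. Splitting the labels into even and odd ordinals shows that $\LL\times\LL\cong\LL$.

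The natural embedding of $\MM^*_{\geq\xi}$ into $\MM_{\geq\xi}*\dot\LL$ is dense. To see this, start with $(m,\dot\ell)$ and extend $m$ to decide $\dot\ell$ as some $\bar\ell\in V$. Extend it further so that, whenever $\ell_\eta\neq\emptyset$, the height of its tree $p_\eta$ exceeds the lengths of all values of $\ell_\eta$. These values are forced into $T^\eta$, so they lie in $p_\eta$. Now apply $(*)_1$ at each coordinate of the support.

Let $H$ be any $\LL$-generic filter over $W$. The model $V[G_{\geq\xi}*H]$ is an extension of $V$ by $\MM^*_{\geq\xi}$, so it is $\xi$-close. By the product lemma, $G_{<\xi}$ is generic over it, and the resulting extension is $W[H]$. By Claim \ref{cards}$(a)$, $\LL$ adds no $\kappa$-sequences of ordinals to $W$. The same is then true of $\LL\times\LL$. In view of Lemma \ref{descent}, it suffices to find a thread in $W[H]$. Note that in $W[H]$, $D$ is an ultrafilter and $\cf(\lambda)>\kappa$.

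\medskip
\emph{Step 2}: The supercompact embedding.

Write $V[G_{\geq\xi}*H]=V^*[K]$, where $V^*$ is the extension of $V$ by $\MM^*_{>\xi}\times\PP^*_\xi$ and $K$ is $\QQ$-generic over $V^*$. Thus $W[H]=V^*[K\times G_{<\xi}]$. The poset leading to $V^*$ is $\delta$-directed closed. Hence in $V^*$ the cardinal $\delta$ is supercompact, $\cf(\lambda)\geq\delta$, and $\QQ$ is still $\QQ(\theta,T)$.

In $V^*$ choose $j:V^*\to N$ with critical point $\delta$, $j(\delta)>\lambda$ and ${}^\lambda N\subseteq N$. Since $j[\lambda]\in N$ and $\cf^N(j(\lambda))\geq j(\delta)>\lambda$, we have $\beta_*=\sup j[\lambda]<j(\lambda)$.

The embedding fixes $\MM_{<\xi}$ and its members, as well as every member of $\QQ$. The levels of $j(T)$ below $\delta$ are those of $T$. Hence $\QQ=\{q\in j(\QQ):x_q\subseteq\delta\}$, and $q\mapsto q\rest\delta$ is an order preserving map from $j(\QQ)$ onto $\QQ$. Lemma \ref{amalg}$(b)$, applied in $N$ with $Y=\delta$, gives:
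\begin{enumerate}
\item[$(*)_4$] If $q\in j(\QQ)$, $r\in\QQ$ and $r\leq q\rest\delta$, then some $q'\leq q$ satisfies $q'\rest\delta=r$.
\end{enumerate}
So this map is a projection. Let $\RR=\{q\in j(\QQ):q\rest\delta\in K\}$ be the quotient.

Consider the poset of pairs $(q_0,q_1)\in j(\QQ)\times j(\QQ)$ with $q_0\rest\delta=q_1\rest\delta$. It is $\theta$-closed in $V^*$, by taking unions. It embeds into $\QQ*(\dot\RR\times\dot\RR)$ by $(q_0,q_1)\mapsto(q_0\rest\delta,\check q_0,\check q_1)$, and the image is dense. Indeed, given $(r,\dot q_0,\dot q_1)$, extend $r$ so that it decides $q_0,q_1$ and lies below both $q_0\rest\delta$ and $q_1\rest\delta$, and then use $(*)_4$ twice.

It follows that every extension of $V^*[K]$ by $\RR\times\RR$ is $\xi$-close. By the product lemma and Claim \ref{cards}$(a)$, $\RR\times\RR$ adds no $\kappa$-sequences of ordinals to $W[H]$. Using Lemma \ref{descent} in $W[H]$, we are reduced to finding a thread in $W[H][R]$, where $R$ is any $\RR$-generic filter over $W[H]$.

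\medskip
\emph{Step 3}: Reading off the thread.

The filter $R\times G_{<\xi}$ is generic for $j(\QQ\times\MM_{<\xi})$ over $V^*$, and $j[K]=K\subseteq R$. Hence $j$ lifts to an elementary embedding
\[
j:W[H]\longrightarrow N[R\times G_{<\xi}].
\]
Let $\langle A^*_i:i<\kappa\rangle$ be the row of $j(\bar A)$ with index $\beta_*$, and put
\[
A_i=\{\zeta<\lambda:j(\zeta)\in A^*_i\}.
\]
Fix $\alpha<\lambda$. The matrix $j(\bar A)$ is $j(D)$-coherent, and its row with index $j(\alpha)$ is $\langle j(A^\alpha_i):i<\kappa\rangle$. Therefore
\[
Z=\{i<\kappa:A^*_i\cap j(\alpha)=j(A^\alpha_i)\}\in j(D).
\]
Since $\RR$ adds no subsets of $\kappa$, the set $Z$ belongs to $W[H]$. As $j(Z)=Z$, elementarity gives $Z\in D$. For $i\in Z$ we have $A_i\cap\alpha=A^\alpha_i$. So $\langle A_i:i<\kappa\rangle$ is a thread of $\bar A$.
\qedref{threads}

\begin{remark}
\label{final}
\begin{enumerate}
\item[$(\alpha)$] Large cardinals are necessary for Theorem \ref{mt}. By \cite[Claim 5.1]{Sh652}, if $\mu=\mu^{\aleph_0}$ and $\square_\mu$ holds, then $(\dagger)$ has an example with $\kappa=\aleph_0$. Thus part $(\aleph)$ implies that $\square_\mu$ fails for all these $\mu$. We do not know the exact consistency strength.
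\item[$(\beta)$] The closing remark of \cite{GS974} suggests that an increasing $\partial$-sequence in $\kappa^\kappa/D$ is essential for their theorem. Corollary \ref{class} shows that it is not needed for jumps at cofinalities $\partial>2^\kappa$. The weaker assumption of Theorem \ref{singular}$(\beth)$ is consistently necessary, simultaneously for all $D$ and all $\partial>\kappa$, by Theorem \ref{mt}$(\gimel)$ and Theorem \ref{singular}$(\gimel)$.
\item[$(\gamma)$] Theorem \ref{mt}$(\aleph)$ has no counterpart for $\Length$, since Shelah \cite[Theorem 15.14]{Sh620} proved the $\Length$ version of $(\dagger)$ in ZFC.
\end{enumerate}
\end{remark}

\end{document}
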